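\documentclass[english,reqno]{smfart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{smfthm}

\newtheorem{theoa}{Theorem}
\renewcommand{\thetheoa}{\Alph{theoa}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Qr}{\mathcal{Q}}
\newcommand{\Db}{\mathbf{D}_\infty}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\log}
\newcommand{\diag}{\mathrm{diag}}

\title[A fundamental matrix for Girand's connections]{A fundamental matrix for Girand's dihedral connections over the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{32G34, 34M50, 34M56}

\begin{document}

\frontmatter

\begin{abstract}
We give a short proof of Girand's theorem on logarithmic flat connections over the projective plane with dihedral monodromy and poles on a conic and three of its tangents. We write down a fundamental matrix in terms of the two roots of a binary quadratic form. Flatness, the explicit connection matrix, the nature of the poles and the monodromy all follow from this formula, for every value of the parameters.
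\end{abstract}

\begin{altabstract}
Nous donnons une courte démonstration du théorème de Girand sur les connexions logarithmiques plates du plan projectif à monodromie diédrale, dont les pôles sont une conique et trois de ses tangentes. Nous écrivons une matrice fondamentale en fonction des deux racines d'une forme quadratique binaire. La platitude, la matrice de connexion, la nature des pôles et la monodromie s'en déduisent pour toutes les valeurs des paramètres.
\end{altabstract}

\maketitle

\mainmatter

\section{Introduction}

Girand \cite{Girand} found an explicit two--parameter family of rank two logarithmic flat connections over $\PP^2$, whose restrictions to generic lines give algebraic solutions of a Garnier system. Below we recall the setting, state his theorem, and explain how our proof differs from the earlier ones.

\subsection{The quintic and the topology of its complement}\label{sec:topology}

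In homogeneous coordinates $[x:y:t]$, set
\[
f:=x^2+y^2+t^2-2(xy+xt+yt).
\]
Let $\Qr$ be the union of the conic $\Cr:=(f=0)$ and its tangents $L_0:=(y=0)$, $L_1:=(x=0)$ and $L_\infty:=(t=0)$. We identify a point of $\PP^2$ with the unordered pair of roots $z_1,z_2\in\PP^1$ of
\[
q(z):=tz^2-(t+y-x)z+y .
\]
The discriminant of $q$ is $f$, while $q(0)=y$ and $q(1)=x$. So $\Cr$ is the locus where the roots coincide, and $L_j$ is the locus where one of them equals $j$. In the chart $t=1$ we put $\delta:=z_1-z_2$, and we have
\begin{equation}\label{eq:roots}
x=(1-z_1)(1-z_2),\qquad y=z_1z_2,\qquad z_1+z_2=1+y-x,\qquad f=\delta^2 .
\end{equation}

Thus $\PP^2-\Qr$ is the space of pairs of distinct points of $\CC-\{0,1\}$, and its fundamental group $\Gamma$ is a braid group on two strands. We take the base point $(z_1,z_2)=(\frac23,\frac13)$ and the standard loops, parametrised by $\tau\in[0,1]$:
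\[
a:\ \Bigl(\tfrac12+\tfrac16e^{i\pi\tau},\,\tfrac12-\tfrac16e^{i\pi\tau}\Bigr),\qquad
b:\ \Bigl(\tfrac23,\,\tfrac13e^{2i\pi\tau}\Bigr),\qquad
c:\ \Bigl(1-\tfrac13e^{2i\pi\tau},\,\tfrac13\Bigr).
\]
They are meridians of the sides $\Cr$, $L_0$, $L_1$ of the real curvilinear triangle $0<z_2<z_1<1$, as in \cite[Fig.~1]{Girand}.

\begin{prop}[Degtyarev \cite{Degtyarev}; see \cite{Allcock} for the braid description]\label{prop:gamma}
One has
\[
\Gamma=\langle\, a,b,c \mid (ab)^2=(ba)^2,\ (ac)^2=(ca)^2,\ bc=cb\,\rangle .
\]
\end{prop}

This presentation serves to define the representations in the theorem; our proof uses only that $a,b,c$ generate $\Gamma$. For $u,v\in\CC^*$, let $\rho_{u,v}:\Gamma\to SL_2(\CC)$ be given by
\[
a\mapsto W:=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
b\mapsto\diag(u,u^{-1}),\qquad c\mapsto\diag(v,v^{-1}).
\]
It takes its values in the infinite dihedral group $\Db$, which consists of the diagonal and antidiagonal matrices of $SL_2(\CC)$.

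\subsection{Main result}

Following Saito \cite{Saito}, a meromorphic one--form $\omega$ is \emph{logarithmic} along a curve with reduced local equation $h$ if $h\omega$ and $\dd h\wedge\omega$ are holomorphic. Equivalently, $h\omega$ and $h\,\dd\omega$ are holomorphic. A connection $\dd+\Omega$ is logarithmic if the entries of $\Omega$ are.

In the chart $t=1$, define
\[
J:=\begin{pmatrix}x-1&2x-y+2\\-y&1-x\end{pmatrix},\qquad
\alpha:=\frac{\dd y}{2y}-\frac{\dd f}{4f},\qquad
\beta:=\frac1y\Bigl(\dd x-(x-1)\frac{\dd f}{2f}\Bigr),
\]
\[
\eta_0:=(x+y-1)\frac{\dd y}{y}-2\,\dd x,\qquad
\eta_1:=(x+y-1)\frac{\dd x}{x}-2\,\dd y .
\]

\begin{theoa}[Girand]\label{TheoA}
Let $\lambda_0,\lambda_1\in\CC$ and put $(\theta_0,\theta_1,\theta_\infty):=(1-\lambda_0,\,\lambda_1,\,\lambda_0-\lambda_1)$. Then
\begin{equation}\label{eq:nabla}
\nabla_{\lambda_0,\lambda_1}:=\dd+\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix}-\frac{\lambda_0\eta_0+\lambda_1\eta_1}{2f}\,J
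\end{equation}
is a flat $\mathfrak{sl}_2(\CC)$--connection on the trivial rank two bundle over $\PP^2$, logarithmic along $\Qr$. Moreover:
\begin{enumerate}
\item[(i)] its polar locus consists of $\Cr$ and the lines $L_j$ with $\theta_j\neq0$, so it equals $\Qr$ when $\theta_0\theta_1\theta_\infty\neq0$;
\item[(ii)] its monodromy is conjugate to $\rho_{u,v}$, where $u=-e^{-i\pi\lambda_0}$ and $v=e^{-i\pi\lambda_1}$. In particular it is dihedral, virtually abelian and not Zariski--dense.
\end{enumerate}
When $\theta_0\theta_1\theta_\infty=0$, one of the connections $\nabla_{\lambda_0+4k,\lambda_1+2k}$, $k=1,2,3$, has the same monodromy and polar locus exactly $\Qr$.
\end{theoa}

\begin{rema}
This is Theorem A of \cite[\S1.2]{Girand}, with two adjustments. The matrices displayed in the arXiv version of that paper contain misprints, which \eqref{eq:nabla} corrects. Also, the polar locus is said there to be $\Qr$ for all parameters, although a line drops out when its exponent $\theta_j$ vanishes. The last sentence of Theorem~\ref{TheoA} gives an explicit connection with the announced poles and monodromy in these cases too. Section~\ref{sec:comparison} gives the details.
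\end{rema}

We know of two earlier proofs. Girand \cite[\S2]{Girand} starts from a diagonal connection on the double cover $\PP^1\times\PP^1\to\PP^2$ and descends its Riccati form to the projectivisation of $\mathcal O\oplus\mathcal O(-1)$. He then trivialises this bundle by an elementary transformation along $L_0$ and computes the four residue matrices. Komyo \cite{Komyo} extends the construction to $\PP^n$, going through the same steps with explicit gauge transformations. He obtains the monodromy for generic parameters by the Zariski--Van Kampen method.

We begin instead with the solutions. Our fundamental matrix $Y$ is built from two vectors of $\CC^2$ representing the roots of $q$. The relation
\begin{equation}\label{eq:sum}
\theta_0+\theta_1+\theta_\infty=1
\end{equation}
says exactly that $Y$ does not depend on how these vectors are scaled. The connection therefore lives on the trivial bundle from the start, and the three lines play the same role. No Riccati form, auxiliary bundle or elementary transformation is needed, and the poles along the lines and the monodromy are read from $Y$.

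The use of the roots $z_1,z_2$ and of the closed form $\dlog F$ below is Girand's idea, and formula \eqref{eq:nabla} is a regrouping of Komyo's. Behind \eqref{eq:sum} lies the fact that the direct image of $\mathcal O(1,0)$ under the double cover is trivial \cite{Schwarzenberger}, although we do not use this. In one variable, writing fundamental matrices on a double cover is a well known method; see for instance \cite{KK}.

\section{Proof of Theorem \ref{TheoA}}

\subsection{A fundamental matrix}\label{sec:Y}

Put $e(z):=(2-z,\,z)^{\mathsf T}$. Let $p_0,p_1,p_\infty$ be the linear forms on $\CC^2$ whose values at $e(z)$ are $z$, $1-z$, $1$. We identify $\PP(\CC^2)$ with $\PP^1$ by $z=p_0/p_\infty$. (This choice of coordinate is made only to obtain the same basis as in \cite{Komyo}.)

A \emph{root frame} is a locally defined holomorphic map $M=(e_1\,|\,e_2)$ from $\PP^2-\Cr$ to $GL_2(\CC)$ whose columns represent the two roots of $q$. Since the roots are simple, root frames exist near every point of $\PP^2-\Cr$, including those on the three lines. The polynomial $q(z)$ is proportional to $\prod_k\bigl(p_\infty(e_k)z-p_0(e_k)\bigr)$, so
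\begin{equation}\label{eq:coords}
[x:y:t]=\bigl[\,p_1(e_1)p_1(e_2):p_0(e_1)p_0(e_2):p_\infty(e_1)p_\infty(e_2)\,\bigr].
\end{equation}
Locally on $\PP^2-\Qr$, choose a root frame and branches of the powers, and set
\begin{equation}\label{eq:Y}
Y:=(\det M)^{-1/2}\,M\begin{pmatrix}F&0\\0&F^{-1}\end{pmatrix},\qquad
F:=\prod_{j\in\{0,1,\infty\}}\left(\frac{p_j(e_2)}{p_j(e_1)}\right)^{\theta_j/2}.
\end{equation}

\begin{lemm}\label{lem:Y}
Changing these choices multiplies $Y$ on the right by a constant element of $\Db$.
\end{lemm}

\begin{proof}
A change of branches multiplies $Y$ by a constant diagonal matrix of determinant one. Exchanging $e_1$ and $e_2$ changes the sign of $\det M$ and inverts $F$. It therefore turns $Y$ into $\pm iYS$, where $S:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

It remains to consider the multiplication of one column, say $e_1$, by a holomorphic unit $g^2$. This divides $(\det M)^{-1/2}$ by $g$ and, by \eqref{eq:sum}, also divides $F$ by $g$. So the columns of $Y$ are multiplied by $g^{-1}g^2g^{-1}=1$ and $g^{-1}g=1$.
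\end{proof}

Hence $\Omega:=-\dd Y\,Y^{-1}$ is a single--valued holomorphic matrix of one--forms on $\PP^2-\Qr$. The connection $\dd+\Omega$ is flat because the columns of $Y$ form a horizontal basis, and $\Omega$ is traceless because $\det Y=1$. Differentiating \eqref{eq:Y} gives, with $\sigma:=\diag(1,-1)$,
\begin{equation}\label{eq:Omega}
\Omega=\tfrac12\,\dlog(\det M)\,I_2-\dd M\,M^{-1}-M\sigma M^{-1}\,\dlog F .
\end{equation}

\subsection{The connection matrix}\label{sec:matrix}

We show that $\dd+\Omega=\nabla_{\lambda_0,\lambda_1}$ by evaluating \eqref{eq:Omega} in the root frame $e_k=e(z_k)/z_k$. By \eqref{eq:roots},
\[
M=\begin{pmatrix}m-\varepsilon&m+\varepsilon\\1&1\end{pmatrix},\qquad\text{where } m:=\frac{1-x}{y},\quad \varepsilon:=\frac{\delta}{y}.
\]
Then $\dlog\det M=\dlog\varepsilon=-2\alpha$ and
\[
\dd M\,M^{-1}=\begin{pmatrix}\dlog\varepsilon&\dd m-m\,\dlog\varepsilon\\0&0\end{pmatrix}
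=-\begin{pmatrix}2\alpha&\beta\\0&0\end{pmatrix}.
\]
So the first two terms of \eqref{eq:Omega} add up to the triangular matrix in \eqref{eq:nabla}.

Next, $J^2=fI_2$ gives $J(J\pm\delta I_2)=\pm\delta(J\pm\delta I_2)$. The first columns of $J+\delta I_2$ and $J-\delta I_2$ are $-ye_1$ and $-ye_2$. Hence $M\sigma M^{-1}=J/\delta$.

Finally, since $\theta_1+\theta_\infty=\lambda_0$, in this frame
\[
F=\Bigl(\frac{z_1}{z_2}\Bigr)^{\lambda_0/2}\Bigl(\frac{1-z_2}{1-z_1}\Bigr)^{\lambda_1/2}.
\]
By \eqref{eq:roots},
\[
\delta\,\dlog\frac{z_1}{z_2}=2\,\dd(z_1+z_2)-(z_1+z_2)\frac{\dd y}{y}=\eta_0 .
\]
The substitution $(z_1,z_2)\mapsto(1-z_2,1-z_1)$ fixes $\delta$ and exchanges $x$ and $y$, so $\delta\,\dlog\frac{1-z_2}{1-z_1}=\eta_1$. Therefore
\begin{equation}\label{eq:eta}
\dlog F=\frac{\eta}{2\delta},\qquad\text{where }\eta:=\lambda_0\eta_0+\lambda_1\eta_1 .
\end{equation}
The last term of \eqref{eq:Omega} is thus $-\eta J/(2f)$, as required.

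\subsection{Logarithmic poles}\label{sec:poles}

Near any point of $\PP^2-\Cr$, apply \eqref{eq:Omega} to a root frame defined at that point. Then $M$ and $M^{-1}$ are holomorphic, so only $\dlog F$ can have poles. By \eqref{eq:coords}, $p_j(e_1)p_j(e_2)$ is a reduced equation of $L_j$. Its two factors never vanish together, since $M$ is invertible. Hence $\Omega$ is logarithmic there, with residue
\begin{equation}\label{eq:res}
\pm\tfrac12\theta_j\,M\sigma M^{-1}\quad\text{along }L_j .
\end{equation}
In particular, $L_j$ is a pole if and only if $\theta_j\ne0$.

Near a point of $\Cr$ lying on no $L_j$, use \eqref{eq:nabla}. The forms $\alpha$ and $\beta$ are visibly logarithmic, while $J$ and $\eta$ are holomorphic. By \eqref{eq:eta} the form $\eta/\sqrt f$ is closed, which means that $\dd f\wedge(\eta/f)=2\,\dd\eta$. So $\eta/f$ is logarithmic too.

Only the three tangency points remain. If $h$ is a reduced equation of $\Qr$ at one of them, then $h\Omega$ and $\dd h\wedge\Omega$ are holomorphic on a punctured neighbourhood. They extend by Hartogs' theorem.

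\subsection{Monodromy representation}\label{sec:monodromy}

Continuation along a loop $\gamma$ turns $Y$ into $Y\rho(\gamma)$, where $\rho$ is the monodromy. To compute it we use the root frame $e_k=e(z_k)$, for which
\[
\det M=-2\delta,\qquad F=\Bigl(\frac{z_2}{z_1}\Bigr)^{\theta_0/2}\Bigl(\frac{1-z_2}{1-z_1}\Bigr)^{\theta_1/2},
\]
with principal powers in $F$ at the base point. Consider the five functions $z_1$, $z_2$, $1-z_1$, $1-z_2$ and $\delta$. Along each of the loops $a,b,c$, all but one of them stay in the right half--plane.
\begin{itemize}
\item Along $b$, the function $z_2$ turns once around $0$. So $F$ is multiplied by $e^{i\pi\theta_0}=u$, and $\rho(b)=\diag(u,u^{-1})$.
\item Along $c$, the function $1-z_1$ turns once around $0$. So $F$ is multiplied by $e^{-i\pi\theta_1}=v$, and $\rho(c)=\diag(v,v^{-1})$.
\item Along $a$, the roots are exchanged and $\delta$ makes half a turn. So $M$ becomes $MS$, $F$ becomes $F^{-1}$, and $(\det M)^{-1/2}$ is multiplied by $-i$. Thus $\rho(a)=-iS$.
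\end{itemize}
Replacing $Y$ by $Y\diag(1,i)$ leaves $\rho(b)$ and $\rho(c)$ unchanged and turns $\rho(a)$ into $W$. The monodromy is therefore $\rho_{u,v}$. (The opposite convention for monodromy inverts the three matrices, which amounts to conjugating by $S$.) The group $\Db$ is a proper algebraic subgroup of $SL_2(\CC)$ with an abelian subgroup of index two, so (ii) is proved.

Since $\rho(a)\neq I_2$, the conic is always a pole, which completes (i).

Lastly, replacing $(\lambda_0,\lambda_1)$ by $(\lambda_0+4k,\lambda_1+2k)$ preserves $u$ and $v$, and changes the exponents to $\theta_0-4k$, $\theta_1+2k$, $\theta_\infty+2k$. Each of these vanishes for at most one $k$, so all three are nonzero for some $k\in\{0,1,2,3\}$. This proves Theorem~\ref{TheoA}. \qed

\section{Comparison with the earlier formulas}\label{sec:comparison}

Nothing in this section is needed for the proof above. We refer to the arXiv versions of \cite{Girand} and \cite{Komyo}.

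\subsection{Connection matrices}

Girand writes his connection as $\dd-\frac1{2f}(\lambda_0A_0+\lambda_1A_1+A_2)$. In this notation, \eqref{eq:nabla} reads
\[
A_0=\eta_0J,\qquad A_1=\eta_1J,\qquad A_2=-2f\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix}.
\]
The matrices printed in \cite[Theorem A]{Girand} cannot be taken literally. For $\lambda_0=\lambda_1=0$ they give a triangular connection matrix whose upper left entry has the nonconstant residue $x/2$ along $L_0$. That entry is not closed, so that connection is not flat.

A correct formula is the case $n=2$ of \cite[\S1.1]{Komyo}. Since $(x-1)^2-f=y(2x-y+2)$, the matrix given there equals
\[
\begin{pmatrix}\alpha&\beta\\0&-\alpha\end{pmatrix}+\alpha_2J,\qquad\text{where }\alpha_2=\frac{-\lambda_0\eta_0+\lambda_1\eta_1}{2f}.
\]
This is our $\nabla_{\lambda_0,-\lambda_1}$, so the two families coincide. By \eqref{eq:res}, the residues of $\nabla_{\lambda_0,-\lambda_1}$ along the lines have the eigenvalues listed in \cite[Table~2]{Girand}. The exceptional parameters in (i) can be seen in that table: for example, the residue along $L_1$ is a multiple of $\lambda_1$.

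The change of sign of $\lambda_1$ is needed for (ii) to hold as stated. Indeed, $(abac)^{-1}$ is a meridian of $L_\infty$ \cite[\S1.1]{Girand}, and
\begin{equation}\label{eq:abac}
\rho_{u,v}(abac)=\diag(-v/u,\,-u/v)
\end{equation}
has eigenvalues $e^{\pm i\pi(\lambda_0-\lambda_1)}$. This agrees with our residue eigenvalues $\pm\frac12(\lambda_0-\lambda_1)$ along $L_\infty$, and in general not with $\pm\frac12(\lambda_0+\lambda_1)$.

\subsection{Choice of generators}

The loops of \cite{Girand} are specified by a picture, so we check that (ii) does not depend on our parametrisation of them. Let $a,b,c$ be any generators of $\Gamma$ such that $a$, $b$, $c$, $(abac)^{-1}$ are meridians of $\Cr$, $L_0$, $L_1$, $L_\infty$.

By \eqref{eq:Y} and Lemma~\ref{lem:Y}, a meridian of $L_j$ acts on $Y$ by a diagonal matrix with eigenvalues $e^{\pm i\pi\theta_j}$. A meridian of $\Cr$ exchanges the roots, so it acts by an antidiagonal matrix. After conjugation in $\Db$, the monodromy is thus $\rho_{u,v'}$ with $v'=v^{\pm1}$. Taking the trace in \eqref{eq:abac} gives
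\[
v'/u+u/v'=-2\cos\pi\theta_\infty=v/u+u/v .
\]
If $v'\neq v$, this forces $u=\pm1$, and then $W$ conjugates $\rho_{u,v'}$ to $\rho_{u,v}$.

\backmatter

\end{document}
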